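\documentclass[pra,aps,reprint,amsmath,amssymb,nofootinbib,10pt]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}

\begin{document}

\title{N00N-like interferences of optimal visibility with two thermal light sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two independent thermal light sources are known to produce N00N-like fringes $\cos N\delta$ in intensity correlations of order $2N$, with a visibility that decays roughly as $4^{-N}$. We show that $N$ photons suffice if the coincidence is conditioned on one moving detector staying dark. The fringes are exactly sinusoidal with visibility $[\mu/(\mu+2)]^N$, where $\mu$ is the mean photon number at that detector, so that unit visibility is approached for every $N$. We also prove that without dark detectors no arrangement of fixed and rigidly moving detectors recording $M$ photons exceeds the visibility $\exp[-2N^2/(M+1)]$. With dark detectors, the optimum for $M\geq N$ tends uniformly to $\exp\{-2N^2/[M(1+\mu)]\}$ as $N\to\infty$, and an explicit setup attains it. The scheme extends to unequal intensities and to arrays of more than two sources.
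\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In the N00N state $(|N,0\rangle+e^{iN\varphi}|0,N\rangle)/\sqrt2$, all $N$ photons take the same arm of an interferometer. The $N$-photon signal then oscillates as $1+\cos N\varphi$, with full visibility and one $N$th of the usual period \cite{Sanders,Boto}. The same pattern can be obtained from independent single-photon emitters \cite{Thiel}. It can also be obtained from laser light, if a multiphoton detection projects onto a N00N state \cite{Sun,Resch,Shabbir}.

Independent thermal light sources (TLS) are harder to use, since both their relative phase and their intensities fluctuate. Oppel \textit{et al.} \cite{Oppel} and Classen \textit{et al.} \cite{Classen} isolated the spatial frequencies of TLS arrays by placing detectors at the \textit{magic positions} (MP)
\begin{equation}
\delta_j=2\pi j/N,\qquad j=0,\ldots,N-1 .
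\label{eq:MP}
\end{equation}
Here $\delta=kd\sin\theta$ is the far-field phase at angle $\theta$ for wave number $k$ and source spacing $d$. Bhatti \textit{et al.} \cite{Bhatti} then showed that two TLS suffice for a pure fringe of any order $N$. Their setup~1 combines $N$ detectors at the MP with a moving copy of the MP. It records $2N$ photons and has the visibility
\begin{equation}
\mathcal V=\Big[1+\binom{2N}{N}\Big]^{-1}.
\label{eq:old}
\end{equation}
Their setup~2 records $N$ photons at the MP and at least $N$ more at one moving position, and its visibility grows with the number of additional photons.

In a separate line of work, the absence of photons has been used to modify optical states \cite{Nunn} and to form images with thermal light \cite{Mostafavi,Chen}. Recently, Gu \textit{et al.} \cite{Gu} narrowed a correlation dip of thermal light by correlating two-photon events with zero-photon events. Bounds are known for the contrast of superresolving fringes of classical light in a Mach-Zehnder interferometer \cite{Afek} and for the width of interference peaks \cite{Wildfeuer}. To our knowledge, the largest visibility of an $N$-fold fringe from two independent TLS has not been determined.

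In this paper we combine the MP with zero-photon conditioning and address this question. A single dark detector halves the number of photons needed for an $N$-fold fringe and brings its visibility arbitrarily close to one. No ordinary intensity correlation can do the same: a visibility $1-\epsilon$ requires an order of at least about $2N^2/\epsilon$. Both facts are instances of one law,
\begin{equation}
\mathcal V_{\rm opt}\simeq e^{-2\xi},\qquad \xi=\frac{N^2}{M(1+\mu)},
\label{eq:law}
\end{equation}
where $M\geq N$ is the number of recorded photons and $\mu$ measures the strength of the zero-photon conditioning.

Section~\ref{sec:model} defines the measurements under consideration. Sections~\ref{sec:A} and \ref{sec:B} introduce two setups and give their patterns in closed form. In Sect.~\ref{sec:limit0} we bound the visibility of ordinary intensity correlations, and in Sect.~\ref{sec:limit} we prove Eq.~(\ref{eq:law}). Section~\ref{sec:K} treats unequal and more numerous sources. The costs of the scheme are discussed in Sect.~\ref{sec:disc}, and Sect.~\ref{sec:concl} concludes.

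\section{$M$th-order correlations with dark detectors}
\label{sec:model}

As in Ref.~\cite{Bhatti}, we consider two single-mode TLS of equal intensity. In the $P$ representation \cite{Mandel}, their amplitudes $\alpha=(\alpha_1,\alpha_2)^T$ have the density $\pi^{-2}e^{-\alpha^\dagger\alpha}$, and $\langle\cdots\rangle$ denotes the corresponding average. The far field and its intensity are
\begin{equation}
E(\delta)=\frac{\alpha_1+e^{-i\delta}\alpha_2}{\sqrt2},\qquad I(\delta)=|E(\delta)|^2 .
\end{equation}
For given $\alpha$, different detectors count independently. A detector at $\delta$ with mean photon number $\bar n$ records $m$ photons with probability $(\bar nI)^me^{-\bar nI}/m!$. Ordinary intensity correlations correspond to weak coupling, where the exponential is dropped. We call a detector \textit{dark} if we condition on $m=0$. An on-off detector is sufficient for this.

We divide the detectors into a fixed group and a group that is displaced rigidly by $\delta$. The displacement acts as $U_\delta={\rm diag}(1,e^{-i\delta})$. Each group may contain any passive linear optics and any losses, so that each detected mode is a linear form in $\alpha$ or in $U_\delta\alpha$. The probability of a counting event is then a finite sum of terms
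\begin{equation}
\Big\langle |P(\alpha)|^2\,|Q(U_\delta\alpha)|^2\,
e^{-\alpha^\dagger A\alpha-\alpha^\dagger U_\delta^\dagger BU_\delta\alpha}\Big\rangle .
\label{eq:class}
\end{equation}
The homogeneous polynomials $P$ and $Q$ have degrees equal to the numbers of photons recorded by the two groups. The $2\times2$ matrices $A,B\geq0$ describe the total coupling of each group, and we denote their larger and smaller eigenvalues by $A_\pm$ and $B_\pm$.

Let $\mathcal C(M,\mu)$ be the class of all patterns $G(\delta)$ that are finite sums of terms (\ref{eq:class}), each obeying
\begin{equation}
\deg P+\deg Q\leq M,\qquad
\frac{1+A_++B_+}{1+A_-+B_-}\leq1+\mu .
\label{eq:res}
\end{equation}
The second condition always holds if $\mu$ is the mean photon number of all detectors together, ${\rm tr}A+{\rm tr}B$. It reflects that multiples of the identity in $A$ or $B$ merely rescale $\alpha$, which multiplies a term by a constant. In particular, $\mathcal C(M,0)$ consists of sums of terms with $A=B=0$. It contains all intensity correlations of order at most $M$, including both setups of Ref.~\cite{Bhatti}. Background subtraction is not included, nor are detectors moving at different speeds \cite{Xiong}.

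We write $G(\delta)=\sum_nG_ne^{in\delta}$ and call the pattern \textit{N00N-like of order $N$} if
\begin{equation}
G(\delta)=G_0\,[1-\mathcal V\cos(N\delta+\phi)] ,
\label{eq:pure}
\end{equation}
with $G_0>0$, so that $\mathcal V=2|G_N|/G_0$. The supremum of $\mathcal V$ over such patterns in $\mathcal C(M,\mu)$ is denoted by $\mathcal V_{\rm opt}(N,M,\mu)$.

\section{Setup A: $N$ fixed detectors at magic positions, one moving dark detector}
\label{sec:A}

We record an $N$-fold coincidence at the MP and require that a detector at $\delta$, with mean photon number $\mu$, stays dark:
\begin{equation}
G_A(\delta)=\Big\langle e^{-\mu I(\delta)}\prod_{j=0}^{N-1}I(\delta_j)\Big\rangle .
\label{eq:GAdef}
\end{equation}
This pattern belongs to $\mathcal C(N,\mu)$. Since the $e^{-i\delta_j}$ are the $N$th roots of unity, the MP select the paths on which all photons come from one source \cite{Bhatti},
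\begin{equation}
\prod_jE(\delta_j)=2^{-N/2}\big[\alpha_1^N-(-\alpha_2)^N\big].
\label{eq:roots}
\end{equation}
The amplitudes $u=E(\delta)$ and $v=E(\delta+\pi)$ are independent standard complex Gaussians. Inserting $\alpha_1=(v+u)/\sqrt2$ and $-\alpha_2=e^{i\delta}(v-u)/\sqrt2$ gives
\begin{equation}
\prod_jE(\delta_j)=2^{-N}\sum_{l=0}^N\binom Nl\big[1-(-1)^le^{iN\delta}\big]u^lv^{N-l}.
\label{eq:expand}
\end{equation}
In the modulus squared, products of terms with different $l$ vanish on averaging over the phase of $u$. The remaining moments are $\langle|v|^{2l}\rangle=l!$ and
\begin{equation}
\langle|u|^{2l}e^{-\mu|u|^2}\rangle=l!\,x^{l+1},\qquad x=\frac1{1+\mu}.
\label{eq:mom}
\end{equation}
The binomial theorem now yields
\begin{equation}
G_A(\delta)=\frac{2N!\,x}{4^N}\big[(1+x)^N-(1-x)^N\cos N\delta\big].
\label{eq:GA}
\end{equation}
This is an exact N00N-like fringe of order $N$, with visibility
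\begin{equation}
\mathcal V_A=\Big(\frac{\mu}{\mu+2}\Big)^N\geq1-\frac{2N}{\mu+2}.
\label{eq:VA}
\end{equation}
Thus $\mathcal V_A\geq1-\epsilon$ whenever $\mu\geq2N/\epsilon$. Table~\ref{tab} gives explicit values.

The mechanism is simple. A dark detector selects those realizations of the field in which $u$ is small, so that $\alpha_1\approx-e^{-i\delta}\alpha_2$. This fixes the relative phase of the sources and equalizes their intensities without any photon being recorded. The detectors at the MP then act on a mutually coherent field, like the N00N projection of Refs.~\cite{Sun,Resch}.

Weak coupling of the fixed detectors is not essential. For $N\geq2$ we have $\sum_jI(\delta_j)=N\alpha^\dagger\alpha/2$. If each fixed detector has mean photon number $\nu$ and must record exactly one photon, then $A$ is $N\nu/2$ times the identity. Up to a constant factor, Eq.~(\ref{eq:GA}) remains exact with $\mu=\bar n/(1+N\nu/2)$, where $\bar n$ is the mean photon number at the dark detector.

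\begin{table}[t]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$N$ & Setup 1 of Ref.~\cite{Bhatti} & Setup A & Photons needed\\
 & ($2N$ photons) & ($N$ photons) & for $\mu=0$\\
\hline
2 & 0.143 & 0.961 & $\geq201$\\
3 & 0.048 & 0.942 & $\geq302$\\
4 & 0.014 & 0.924 & $\geq403$\\
5 & 0.0040 & 0.906 & $\geq504$\\
10 & $5.4\times10^{-6}$ & 0.820 & $\geq1009$\\
\hline
\end{tabular}
\end{center}
\caption{Visibilities from Eq.~(\ref{eq:old}) and from Eq.~(\ref{eq:VA}) with $\mu=100$. The last column is the lower bound, from Eq.~(\ref{eq:bound0}), on the order of any ordinary intensity correlation that matches setup A.}
\label{tab}
\end{table}

\section{Setup B: $M-N$ additional photons at a second moving detector}
\label{sec:B}

We next add a detector at $\delta+\pi$ which records $m=M-N\geq0$ photons. This inserts a factor $|v|^{2m}$ into Eq.~(\ref{eq:GAdef}) and gives a pattern $G_B\in\mathcal C(M,\mu)$. It reduces to setup A for $M=N$. For $\mu=0$ it is setup~2 of Ref.~\cite{Bhatti}, shifted by $\pi$.

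From Eqs.~(\ref{eq:expand}) and (\ref{eq:mom}), with $\langle|v|^{2(M-l)}\rangle=(M-l)!$, we obtain
\begin{align}
G_B(\delta)&=\frac{2M!\,x}{4^N}\big[S(x)-S(-x)\cos N\delta\big],\label{eq:GB}\\
S(x)&=\sum_{l=0}^N\binom Nl^2\binom Ml^{-1}x^l .
\end{align}
As a check, $N=2$ and $\mu=0$ give the visibility $(M-2)(M-3)/(M^2+3M-2)$, in agreement with Ref.~\cite{Bhatti}.

To evaluate the visibility for general $N$ and $M$, consider
\begin{equation}
R(z)=\frac1{m!}\frac{d^m}{dz^m}\big[z^m(1+z)^N\big]
=\sum_{l=0}^N\binom Nl\binom{m+l}{l}z^l .
\end{equation}
Comparing coefficients shows that $S(x)=x^NR(1/x)/\binom MN$. By the Gauss-Lucas theorem all zeros of $R$ lie in $[-1,0]$, and $R(0)=1$. Hence $S(x)=\prod_{i=1}^N(1+t_ix)$ with $0<t_i\leq1$, and
\begin{equation}
\mathcal V_B=\prod_{i=1}^N\frac{1-t_ix}{1+t_ix}.
\end{equation}
The linear and quadratic coefficients of $S$ give $\sum_it_i=N^2/M$ and, for $M\geq2$,
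\begin{equation}
\sum_it_i^2=\frac{N^4}{M^2}-\frac{N^2(N-1)^2}{M(M-1)}\leq\frac{2N^3}{M^2}.
\end{equation}
The inequality is trivial for $M=N=1$. In terms of $\xi$ from Eq.~(\ref{eq:law}), we therefore have $\sum_it_ix=\xi$ and $(t_ix)^2\leq2\xi^2/N$. We now use
\begin{equation}
2z\leq\ln\frac{1+z}{1-z}\leq\frac{2z}{1-z^2},\qquad0\leq z<1,
\label{eq:artanh}
\end{equation}
and find, for $2\xi^2<N$,
\begin{equation}
\exp\Big[-\frac{2\xi}{1-2\xi^2/N}\Big]\leq\mathcal V_B\leq e^{-2\xi}.
\label{eq:VB}
\end{equation}
For bounded $\xi$ and large $N$, setup B thus reaches the value in Eq.~(\ref{eq:law}), however the product $M(1+\mu)$ is divided between its two factors. The next two sections show that this cannot be improved.

\section{Visibility limit without dark detectors}
\label{sec:limit0}

For real $M\geq0$ and integer $|n|\leq M/2$, set $a=M/2+1$ and
\begin{equation}
\kappa_n(M)=\frac{\Gamma(a)^2}{\Gamma(a+n)\Gamma(a-n)}
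=\prod_{l=1}^{|n|}\frac{1-\frac{2l-1}{M+1}}{1+\frac{2l-1}{M+1}} .
\label{eq:kappa}
\end{equation}
These numbers are Fourier coefficients of $|\cos(\delta/2)|^M$, normalized to unit mean. We will show that every $G\in\mathcal C(M,0)$ has $G_n=0$ for $|n|>M/2$ and satisfies
\begin{equation}
H(\delta)\equiv\sum_{|n|\leq M/2}\frac{G_n}{\kappa_n(M)}\,e^{in\delta}\geq0
\quad\text{for all }\delta .
\label{eq:H}
\end{equation}
In other words, every such pattern is a nonnegative function blurred by the kernel $|\cos(\delta/2)|^M$, wherever the detectors are placed.

By linearity it is enough to treat a single term with $A=B=0$. Let $p_r$ and $q_s$ be the coefficients of the monomials containing $\alpha_2^r$ in $P$ and $\alpha_2^s$ in $Q$, taken to be zero outside their ranges. Put $L=\deg P+\deg Q\leq M$. Different monomials are orthogonal, and $\langle|\alpha_1^{L-k}\alpha_2^k|^2\rangle=w_k\equiv k!(L-k)!$. Therefore
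\begin{equation}
G_n=\sum_{r,s}w_{r+s+n}\;p_{r+n}\,p_r^*\,q_s\,q_{s+n}^* .
\label{eq:Gn}
\end{equation}
This vanishes unless $|n|\leq\min(\deg P,\deg Q)\leq M/2$.

We now regard Eq.~(\ref{eq:Gn}) as a sum over the pairs $(r,s)$ and $(r',s')=(r+n,s+n)$. Define $b=L/2+1\leq a$ and
\begin{gather}
z_{rs}=p_r^*q_se^{-is\delta},\qquad y_{rs}=\frac{r+s}2-\frac L4,\\
\Phi_c(y)=\ln\frac{\Gamma(c+y)\Gamma(c-y)}{\Gamma(c)^2}.
\end{gather}
With $y=y_{rs}$ and $y'=y_{r's'}$ we have $y'-y=n$ and $y+y'=r+s+n-L/2$. It follows that $w_{r+s+n}=\Gamma(b)^2e^{\Phi_b(y+y')}$ and $1/\kappa_n=e^{\Phi_a(y-y')}$, so that
\begin{equation}
H(\delta)=\Gamma(b)^2\sum_{r-s=r'-s'}z_{rs}\,z_{r's'}^*\,
e^{\Phi_b(y+y')+\Phi_a(y-y')}.
\label{eq:Hform}
\end{equation}
For each value of $r-s$ this is a Hermitian form. It remains to show that its kernel is positive semidefinite for $|y|,|y'|\leq L/4$.

Malmst\'en's integral for $\ln\Gamma$ \cite{WW} gives, for $|y|<c$,
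\begin{equation}
\Phi_c(y)=\int_0^\infty(\cosh yt-1)\,d\lambda_c,\quad
d\lambda_c=\frac{2e^{-ct}\,dt}{t(1-e^{-t})}.
\end{equation}
Write $f_y=\cosh yt-1$ and $g_y=\sinh yt$. Then $f_{y\pm y'}=f_y+f_{y'}+f_yf_{y'}\pm g_yg_{y'}$, and the exponent in Eq.~(\ref{eq:Hform}) becomes
\begin{align}
&[\Phi_a(y)+\Phi_b(y)]+[\Phi_a(y')+\Phi_b(y')]\nonumber\\
&+\int f_yf_{y'}\,(d\lambda_b+d\lambda_a)+\int g_yg_{y'}\,(d\lambda_b-d\lambda_a).
\label{eq:split}
\end{align}
All integrals converge, because $|y|+|y'|\leq L/2<b$ and the functions multiplying the measures are $O(t^2)$ at the origin. The measure $d\lambda_b-d\lambda_a$ is nonnegative since $b\leq a$. The second line of Eq.~(\ref{eq:split}) is thus a sum of two Gram matrices. Its entrywise exponential is positive semidefinite by the Schur product theorem \cite{HJ}. The first line only multiplies rows and columns by the same positive factors. This proves Eq.~(\ref{eq:H}).

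If $G$ is N00N-like of order $N$, then $H$ has the form (\ref{eq:pure}) with $\mathcal V$ replaced by $\mathcal V/\kappa_N$. Since $H\geq0$, this ratio cannot exceed one. Applying Eq.~(\ref{eq:artanh}) to the product in Eq.~(\ref{eq:kappa}), we arrive at
\begin{equation}
\mathcal V_{\rm opt}(N,M,0)\leq\kappa_N(M)\leq\exp\Big[-\frac{2N^2}{M+1}\Big]
\label{eq:bound0}
\end{equation}
for $M\geq2N$. For $M<2N$ there is no fringe of order $N$ at all.

At $M=2N$ the optimum can be found exactly. Only terms with $\deg P=\deg Q=N$ contribute to $G_N$. For such a term Eq.~(\ref{eq:Gn}) gives $|G_N|=w_N|p_0p_Nq_0q_N|$, while
\begin{align}
G_0&\geq w_0\big(|p_0q_0|^2+|p_Nq_N|^2\big)+w_N\big(|p_0q_N|^2+|p_Nq_0|^2\big)\nonumber\\
&\geq2(w_0+w_N)\,|p_0p_Nq_0q_N| .
\end{align}
Summing over terms and using $w_0/w_N=\binom{2N}N$ shows that the visibility (\ref{eq:old}) is the largest possible for $2N$ photons. The decay found in Ref.~\cite{Bhatti} therefore cannot be removed by rearranging the detectors. Setup A avoids it because it lies outside $\mathcal C(M,0)$.

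\section{Visibility limit with dark detectors}
\label{sec:limit}

We begin with an exact statement for the smallest photon number. Suppose that $A$ is a multiple of the identity in every term, as it is for the MP, and let everything else be arbitrary. The substitution $\alpha\to U_\delta^{-1}\alpha$ moves all dependence on $\delta$ in Eq.~(\ref{eq:class}) into $P$. Each term is then a trigonometric polynomial of degree at most $\deg P$, so that a fringe of order $N$ requires $M\geq N$.

For $M=N$, only terms with $\deg P=N$ and constant $Q$ contribute to $G_N$. Such a term is a constant $Z>0$ times the average of $|P(U_\delta^{-1}\alpha)|^2$ over a Gaussian field with covariance $C=(1+A+B)^{-1}$. The Gaussian moment theorem gives
\begin{align}
|G_N|&=ZN!\,|p_0p_N|\,|C_{12}|^N,\\
G_0&\geq ZN!\,\big(|p_0|^2C_{11}^N+|p_N|^2C_{22}^N\big)\nonumber\\
&\geq2ZN!\,|p_0p_N|\,(C_{11}C_{22})^{N/2}.
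\end{align}
By Eq.~(\ref{eq:res}), the eigenvalues of $C$ have a ratio of at most $1+\mu$. Hence
\begin{equation}
\frac{|C_{12}|^2}{C_{11}C_{22}}\leq1-\frac{4\det C}{({\rm tr}\,C)^2}\leq\Big(\frac\mu{\mu+2}\Big)^2 .
\end{equation}
Summing over terms, we get $\mathcal V\leq[\mu/(\mu+2)]^N$. Among these schemes, setup A thus uses the fewest photons and has the highest visibility for that number, for every $N$ and $\mu$.

We now turn to the full class $\mathcal C(M,\mu)$. The idea is to express a pattern as a mixture of ordinary intensity correlations, whose orders rarely exceed $(M+2)(1+\mu)$ by much.

Consider one term (\ref{eq:class}) with $L=\deg P+\deg Q$. Put $\sigma=1+A_++B_+$ and
\begin{equation}
W_\delta=(A_+-A)+U_\delta^\dagger(B_+-B)U_\delta .
\end{equation}
Including the thermal density, the exponential factor is
\begin{equation}
e^{-\sigma\alpha^\dagger\alpha}\sum_{k=0}^\infty\frac{(\alpha^\dagger W_\delta\alpha)^k}{k!}.
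\label{eq:series}
\end{equation}
Both $A_+-A$ and $B_+-B$ are positive semidefinite. Therefore $\alpha^\dagger W_\delta\alpha$ is a sum of squared moduli of linear forms in $\alpha$ and in $U_\delta\alpha$. The $k$th summand thus gives a pattern in $\mathcal C(L+k,0)$.

To find the weights of the summands, write $\alpha=\sqrt\rho\,\omega$ with a unit vector $\omega$ and integrate over $\rho$ with the measure $\rho\,d\rho$. For fixed $\omega$ and $\delta$, the $k$th weight is proportional to
\begin{equation}
\frac{(L+k+1)!}{k!}\,h^k,\qquad
h=\frac{\omega^\dagger W_\delta\omega}\sigma\leq\frac\mu{1+\mu},
\end{equation}
where the inequality follows from Eq.~(\ref{eq:res}). This is a negative binomial distribution. Its mean is $(L+2)h/(1-h)\leq(M+2)\mu$, and its variance is $(L+2)h/(1-h)^2\leq(M+2)\mu(1+\mu)$.

For $\eta>0$, define
\begin{equation}
M'=(1+\eta)(M+2)(1+\mu),\quad\tau=\frac1{\eta^2(M+2)}.
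\end{equation}
By Chebyshev's inequality, the summands with $L+k>M'$ carry at most a fraction $\tau$ of the weight, for every $\omega$ and $\delta$. Every $G\in\mathcal C(M,\mu)$ can consequently be split as
\begin{equation}
G=G^<+G^>,\quad G^<\in\mathcal C(M',0),\quad0\leq G^>\leq\tau G .
\end{equation}

Let $G$ be N00N-like of order $N$, normalized to $G_0=1$. Then $|G_n^>|\leq\tau$ for all $n$. It follows that $G_0^<\leq1$, that $2|G_N^<|\geq\mathcal V-2\tau$, and that $|G^<_{jN}|\leq\tau$ for $j\geq2$.

Let $H\geq0$ be the function (\ref{eq:H}) belonging to $G^<$ and $M'$. Choose an integer $J\geq2$ with $JN\leq M'/2$. We average $H$ against the nonnegative Fej\'er kernel $\sum_{|j|<J}(1-|j|/J)e^{ij(N\delta+\chi)}$, with $\chi$ chosen to make the terms $j=\pm1$ negative. This gives
\begin{equation}
2\Big(1-\frac1J\Big)|H_N|\leq H_0+2\sum_{j=2}^{J-1}|H_{jN}| ,
\end{equation}
and hence the explicit bound
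\begin{equation}
\mathcal V\leq2\tau+\frac{J\,\kappa_N(M')}{J-1}
\bigg[1+\sum_{j=2}^{J-1}\frac{2\tau}{\kappa_{jN}(M')}\bigg].
\label{eq:bound}
\end{equation}

Now take any sequence with $N\to\infty$ and $M\geq N$ along which $\xi\to\xi_0\in(0,\infty)$. Keep $\eta$ and $J$ fixed. Then $\tau\to0$ and $M'/N^2\to(1+\eta)/\xi_0$, so the condition on $J$ eventually holds. Equations~(\ref{eq:kappa}) and (\ref{eq:artanh}) give $\kappa_{jN}(M')\to\exp[-2j^2\xi_0/(1+\eta)]$. Thus
\begin{equation}
\limsup\mathcal V_{\rm opt}\leq\frac J{J-1}\,e^{-2\xi_0/(1+\eta)}.
\end{equation}
Letting $J\to\infty$ and $\eta\to0$, and using Eq.~(\ref{eq:VB}) as the lower bound, we find $\mathcal V_{\rm opt}\to e^{-2\xi_0}$.

The two endpoints behave in the same way. If $\xi\to0$, then $\mathcal V_B\to1$ by Eq.~(\ref{eq:VB}). If $\xi\to\infty$, we can increase $\mu$ until $\xi$ takes any prescribed finite value. This only enlarges the class, so $\mathcal V_{\rm opt}\to0$. Every sequence has a subsequence along which $\xi$ converges in $[0,\infty]$, and therefore
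\begin{equation}
\lim_{N\to\infty}\;\sup_{M\geq N,\;\mu\geq0}
\Big|\mathcal V_{\rm opt}(N,M,\mu)-e^{-\frac{2N^2}{M(1+\mu)}}\Big|=0 .
\label{eq:main}
\end{equation}
This is the precise form of Eq.~(\ref{eq:law}). By Eq.~(\ref{eq:VB}), it also holds with $\mathcal V_B$ in place of $\mathcal V_{\rm opt}$. Setup B is thus asymptotically optimal for all $M\geq N$ and all $\mu$.

\section{Unequal intensities and more than two sources}
\label{sec:K}

Setup A does not require equal sources. Suppose that they contribute mean photon numbers $\mu_1$ and $\mu_2$ at the dark detector. Conditioning on darkness leaves a Gaussian field, and inverting its $2\times2$ quadratic form gives
\begin{equation}
C_{11}:C_{22}:|C_{12}|=\Big(1+\frac1{\mu_2}\Big):\Big(1+\frac1{\mu_1}\Big):1 .
\end{equation}
Only the phase of $C_{12}$ depends on $\delta$, and it equals $\pi-\delta$ for $C_{12}\propto\langle\alpha_1\alpha_2^*\rangle$. Equation~(\ref{eq:roots}) and the Gaussian moment theorem then give a pure fringe with
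\begin{equation}
\mathcal V=\frac2{(1+1/\mu_1)^N+(1+1/\mu_2)^N}.
\end{equation}
This tends to one for any fixed ratio of the intensities.

The authors of Ref.~\cite{Bhatti} suggested extending their approach to more than two emitters. Dark detectors provide one way to do so. Consider independent TLS on the sites $l=0,\ldots,D$ of a grid with spacing $d$, so that $E(\delta)=\sum_l\alpha_le^{-il\delta}$. The intensities are arbitrary. Inner sites may be empty, but the two outer sites are occupied.

We place $D$ equal dark detectors at $\delta+2\pi k/D$, $k=0,\ldots,D-1$. The probability that all of them stay dark is $e^{-\gamma F_\delta}$, where $\gamma$ is proportional to their coupling and
\begin{align}
F_\delta&=\frac1D\sum_{k=0}^{D-1}I(\delta+2\pi k/D)\nonumber\\
&=|\alpha_0+e^{-iD\delta}\alpha_D|^2+\sum_{0<l<D}|\alpha_l|^2 .
\label{eq:F}
\end{align}
We choose $N$ coprime to $D$ and measure $G(\delta)=\langle e^{-\gamma F_\delta}\prod_jI(\delta_j)\rangle$ at the MP (\ref{eq:MP}).

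By Eq.~(\ref{eq:F}), $G$ has period $2\pi/D$. The substitution $\alpha_l\to e^{il\delta}\alpha_l$ preserves the thermal distribution and gives $G(\delta)=\langle e^{-\gamma F_0}\prod_jI(\delta_j-\delta)\rangle$. Hence $G$ also has period $2\pi/N$, and it is a trigonometric polynomial of degree at most $ND$. Only the harmonics $0$ and $\pm ND$ can occur. For every $\gamma$, the pattern therefore has the form (\ref{eq:pure}) with order $ND$.

The probability of darkness does not depend on $\delta$. As $\gamma\to\infty$, the conditional Gaussian field converges to one with $\alpha_l=0$ at the inner sites and $\alpha_0=-e^{-iD\delta}\alpha_D$, where $\alpha_D$ has nonzero variance. The phases $D\delta_j$ run through the MP modulo $2\pi$, so Eq.~(\ref{eq:roots}) gives in this limit
\begin{equation}
\prod_jI(\delta_j)=2|\alpha_D|^{2N}\,[1-\cos(ND\delta)] .
\end{equation}
The visibility thus tends to one. With $N$ recorded photons, the fringe is $N$ times as fast as the fastest one isolated in Refs.~\cite{Oppel,Classen} for the same array.

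\section{Discussion}
\label{sec:disc}

The gain in visibility is paid for in event rate. By Eq.~(\ref{eq:GA}), the dark detector retains on average a fraction
\begin{equation}
\mathcal R=x\Big(\frac{1+x}2\Big)^N\geq\frac{2^{-N}}{1+\mu}
\end{equation}
of the coincidences at the MP. The exponential factor is unavoidable for this coincidence signal. To see this, let any moving measurement accept the field with a probability $\Pi(U_\delta\alpha)\in[0,1]$. By Eq.~(\ref{eq:roots}), the pattern is proportional to $\langle\Pi(\alpha)\,|\alpha_1^N-(-e^{i\delta}\alpha_2)^N|^2\rangle$. Its mean is $2N!\,\mathcal R$, and its amplitude is at most $2\langle|\alpha_1\alpha_2|^N\rangle$. Hence
\begin{equation}
\mathcal R\,\mathcal V\leq\frac{\Gamma(N/2+1)^2}{N!}\sim\sqrt{\frac{\pi N}2}\;2^{-N}.
\end{equation}
At fixed visibility, setup A needs $\mu=O(N)$ and meets this limit up to a polynomial factor.

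Some imperfections of the dark detector are easy to include. A finite efficiency only lowers its mean photon number $\bar n$. Independent dark counts discard events at random and leave the visibility unchanged. If the detector averages over a phase interval of width $\Delta<2\pi$, then $B$ is still diagonal in the modes $u$ and $v$, with $B_\pm=\bar n(1\pm s)/2$ and $s=\sin(\Delta/2)/(\Delta/2)$. For weakly coupled fixed detectors the fringe stays pure, with visibility $[s\bar n/(\bar n+2)]^N$.

The scheme needs many photons per mode, which pseudothermal sources provide. With a camera, as in Ref.~\cite{Bhatti}, Eq.~(\ref{eq:GAdef}) can be evaluated by weighting each frame with $e^{-\mu I(\delta)}$. For starlight at optical frequencies, $\mu\ll1$, and Eq.~(\ref{eq:main}) shows that dark detectors bring essentially no gain.

Our results concern the period and visibility of the fringes. The fields remain classical, and placing detectors at the MP presupposes a value of $d$. We make no claim about the precision of estimating $d$, which requires a Fisher-information analysis \cite{Pearce}.

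\section{Conclusion}
\label{sec:concl}

We have shown that two independent TLS produce exact N00N-like fringes of order $N$ from only $N$ recorded photons, with a visibility arbitrarily close to one, when one moving detector stays dark. Ordinary intensity correlations need at least $2N$ photons for any such fringe, and at least $2N^2/\ln(1/\mathcal V)-1$ photons for a visibility $\mathcal V$. For large $N$ and $M\geq N$, the optimal visibility depends on the resources only through the product $M(1+\mu)$, and it is reached by the magic positions together with two moving detectors.

The exact optimum at finite $N$ remains open outside the two cases solved in Sects.~\ref{sec:limit0} and \ref{sec:limit}. So does the optimum for arrays of more than two sources.

\end{document}
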